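# Strong Coupling Clusters in the Copper-Oxide Plane: An Exact Solution and Macroscopic Aggregation from a Repulsive Potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the strong coupling Hamiltonian which Barford and Long derived for holes in the copper-oxide plane. As the copper-oxygen repulsion $V$ approaches half the charge transfer gap $\Delta$ from below, a single scale, $\gamma=t^2/(\Delta-2V)$, dominates. In this limit we solve an infinite family of clusters exactly. If each of $L$ copper sites has an unshared oxygen, and the $M$ oxygens carry $M-L$ holes, there is an eigenstate of energy $-\gamma M$. It is the lowest in its dynamical sector and is independent of the spins. For a loop of any length we prove the postulate that the best energy per hole is $-3\gamma/2$. On the infinite plane the energy per hole lies between $-13\gamma/6$ and $-5\gamma/3$. We then prove that clustering is macroscopic: for every number of holes $N$, and allowing all spin states, a ground state has at most thirteen separate pieces, so that one piece holds at least $N/13$ holes. For the complete second order Hamiltonian, clusters are more stable than isolated holes whenever $0.384\le V/\Delta<1/2$.

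## 1. Introduction

In the copper-oxide planes the repulsion between neighbouring holes can compete with the energy needed to move a hole from copper to oxygen. Varma, Schmitt-Rink and Abrahams [1] proposed that this competition produces an attraction. Cluster calculations [2, 3], a large $N$ expansion [4] and a one-band reduction [5] have found pairing or phase separation in various parameter ranges.

We use the three-band model [6], with double occupancy forbidden on every site:

$$H=\Delta\sum_j n^p_j+V\sum_{\langle ij\rangle}n^d_in^p_j+t\sum_{\langle ij\rangle}(b_{ij}+b^\dagger_{ij}),\qquad b_{ij}=\sum_\sigma d^\dagger_{i\sigma}p_{j\sigma}.\tag{1.1}$$

Here $d^\dagger_{i\sigma}$ and $p^\dagger_{j\sigma}$ create holes on copper site $i$ and oxygen site $j$, and $n^d_i$ and $n^p_j$ count them. The parent compound has one hole on each copper, and $N$ denotes the number of added holes.

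Barford and Long [7] expanded (1.1) to second order in $t$. For $2V>\Delta$ the holes cluster classically. For $2V$ just below $\Delta$ they found a quantum clustering, driven by a resonance of three holes around one copper. They diagonalised several small clusters, assuming parallel spins, and their best energy per hole was $-9A_4$, where $6A_4/\gamma\to1$ in this limit. They postulated that an infinite loop has the same energy per hole, and inferred from the trend with size that the ground state on the plane is a macroscopic cluster.

Controlled results have since been obtained in other limits. Kivelson, Fradkin and Geballe [8] treated the case in which the repulsions, including one between oxygens, are the largest scales. Crépel and Fu [9] derived pairing from virtual charge transfer for spin-polarised fermions on the honeycomb lattice. We know of no exact treatment of the quantum clustering of [7].

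Our approach is to use non-orthogonal states labelled by orderings of the copper sites. On these states the Hamiltonian acts as a Markov chain, and its energy can be read off. Non-orthogonal states were used for a single Zhang-Rice singlet by Zhang [10], and links between quantum ground states and Markov chains are familiar from Rokhsar and Kivelson [11]. Our chain resembles the 'Tsetlin library' [12], except that its rates depend on the current ordering.

In §2 we set up the Hamiltonian. In §3 we give the exact solution and prove the postulate on loops. In §4 we lower the energy per hole on the plane from $-9A_4$ to $-10A_4$, bound it below by $-13A_4$, and prove that clustering is macroscopic. In §5 we restore the non-resonant terms, and we conclude in §6.

## 2. Motion of Holes near the Resonance: The Basic Behaviour of the Hamiltonian

Let $\mathcal O_i$ be the four oxygens around copper $i$, and let $n_i$ be the number of holes on them. An oxygen without a hole is called a vacancy. Every copper is singly occupied in the low energy states. Measuring energies from that of the parent compound, and omitting $(\Delta+2V)N$, we may write equation (3.1) of [7] as

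$$H_{\rm eff}=\sum_i h_i,\qquad h_i=\frac{4t^2}{\Delta+V}-\frac{t^2\,T_i^\dagger T_i}{\Delta+V-n_iV},\qquad T_i=\sum_{j\in\mathcal O_i}b^\dagger_{ij}.\tag{2.1}$$

The second term is absent when $n_i=4$. The operator $T_i$ moves the copper hole into a vacancy, and $T_i^\dagger$ returns one of the surrounding holes to the copper.

As $2V\to\Delta$ only the terms with $n_i=3$ diverge. Let $F_i$ project onto states in which all of $\mathcal O_i$ is occupied. The clustering Hamiltonian is

$$H_{\rm cl}=-\gamma K,\qquad K=\sum_i\tau_i^\dagger\tau_i,\qquad \tau_i=F_iT_i.\tag{2.2}$$

For parallel spins this is equation (4.1) of [7], with $\gamma$ in place of $6A_4$. We make no assumption about the spins. Low energy corresponds to large $K$.

A *cluster* $G$ is a finite set of $L$ coppers together with the set $\mathcal O_G$ of their $M$ oxygens. We write $K_G=\sum_{i\in G}\tau_i^\dagger\tau_i$, and $\lambda(G,N)$ for its largest eigenvalue with $N$ holes on $\mathcal O_G$. Three simple properties will be needed.

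First, holes cannot escape. If they all lie on the oxygens of a rectangle of coppers, then each copper outside the rectangle has $n_i\le1$ and never acts. Since every term of $K$ is non-negative, the ground state energy of $N$ holes on the plane is

$$E_N=-\gamma\lambda_N,\qquad \lambda_N=\sup_G\lambda(G,N).\tag{2.3}$$

Placing two clusters far apart shows that $\lambda_{a+b}\ge\lambda_a+\lambda_b$. In particular $\lambda_N$ is non-decreasing.

Second, the arrangements of the oxygen holes fall into finite classes which are connected by the moves of $K$. Call a copper *active* in a class if it has $n_i=3$ in some member of that class. The *pieces* of the class are the connected components of the active coppers, with the holes on their oxygens. Each remaining hole, which never moves, counts as a further piece. Different pieces share no sites. Hence, on a class with $m$ pieces holding $N_1,\dots,N_m$ holes,

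$$K\le\lambda_{N_1}+\dots+\lambda_{N_m}.\tag{2.4}$$

Third, spins and fermion signs can only raise the energy. Let $\tilde K=\sum_i\tilde K_i$ act on arrangements alone. Here $\tilde K_i$ gives zero unless $n_i=3$, and otherwise gives the sum of the four arrangements with the vacancy placed anywhere in $\mathcal O_i$. For a state $\psi$, let $\phi(C)$ be the norm of its component with arrangement $C$. On such a component each $b^\dagger_{ij}$ is either zero or norm preserving, so the triangle inequality gives

$$\langle\psi|K|\psi\rangle\le\langle\phi|\tilde K|\phi\rangle,\qquad\|\phi\|=\|\psi\|.\tag{2.5}$$

## 3. Exactly Soluble Clusters

Call a cluster *exposed* if each of its coppers has at least one oxygen not shared with another copper of the cluster. We shall show the following.

*In an exposed cluster with $N=M-L$ holes, consider the class which contains the arrangements with one vacancy on an unshared oxygen of each copper. The lowest energy of $-\gamma K_G$ in this class is exactly*

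$$E=-\gamma M,\tag{3.1}$$

*and its degeneracy is $2^M$.*

### 3.1 Forests and the Decoupling of Spin

Let $f$ assign to each copper $i$ an oxygen $f(i)\in\mathcal O_i$. If $f(i)$ is shared with copper $k$, we say that $i$ points to $k$. We call $f$ a *forest* if the pointers form no cycle, including cycles of length two. The oxygens $f(i)$ are then distinct. A copper to which nothing points is a *leaf*.

Let $|\Omega_\sigma\rangle$ be the state with all coppers empty and one hole on each of the $M$ oxygens, with spin pattern $\sigma$. Define

$$|f,\sigma\rangle=\prod_{i\in G}b_{i\,f(i)}|\Omega_\sigma\rangle.\tag{3.2}$$

The factors are even in the fermion operators and act on different sites, so they commute. This state has its vacancies at the sites $f(i)$.

The set of vacancies determines the forest. Indeed, a leaf always exists, the leaves are exactly the coppers with one vacancy, and that vacancy must be $f(i)$. We remove a leaf with its vacancy and repeat. The states (3.2) are therefore orthonormal, and they include all $2^M$ spin states of each such arrangement.

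If $i$ is not a leaf then $\tau_i|f,\sigma\rangle=0$. If it is a leaf then $\tau_i$ simply undoes the factor $b_{i\,f(i)}$, so that

$$\tau_i^\dagger\tau_i|f,\sigma\rangle=\sum_{j\in\mathcal O_i}|f^{\,i\to j},\sigma\rangle.\tag{3.3}$$

Here $f^{\,i\to j}$ is $f$ with $f(i)$ changed to $j$, and is again a forest.

Thus $\sigma$ is conserved, and the matrix of $K_G$ is non-negative and independent of $\sigma$. Physically, each copper borrows a spin from one oxygen and must return it before borrowing another. The parallel spins assumed in [7] are allowed here, but they are not preferred.

The matrix is also irreducible. Among the coppers which point to another copper, one with the longest chain of pointers ahead of it is a leaf, and its vacancy can be moved to an unshared oxygen. Repeating this puts every vacancy on an unshared oxygen, after which every copper is a leaf and can move freely. The forests therefore make up precisely the class in (3.1).

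### 3.2 The Ground State

Let $\pi$ be an ordering of the coppers. Let $D_i(\pi)$ consist of the unshared oxygens of $i$ together with those that it shares with earlier coppers. These sets are non-empty and they partition $\mathcal O_G$, so

$$\sum_{i\in G}|D_i(\pi)|=M\qquad\text{for every }\pi.\tag{3.4}$$

Any $f$ with $f(i)\in D_i(\pi)$ for all $i$ is a forest, because its pointers lead to earlier sites. Let $\Phi_\pi$ be the sum of the corresponding states $|f,\sigma\rangle$, and let $\pi\cdot i$ be the ordering obtained by moving $i$ to the last place. Then

$$\tau_i^\dagger\tau_i\,\Phi_\pi=|D_i(\pi)|\,\Phi_{\pi\cdot i}.\tag{3.5}$$

To see this, note that the surviving terms are those in which nothing points to $i$. The vacancy of any other copper $k$ then ranges over $D_k(\pi)\setminus\mathcal O_i=D_k(\pi\cdot i)$. By (3.3), each of the $|D_i(\pi)|$ values of $f(i)$ gives the same result, in which the vacancy of $i$ ranges over $\mathcal O_i=D_i(\pi\cdot i)$.

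By (3.4) and (3.5), $K_G/M$ acts on the labels $\pi$ as a Markov chain which moves $i$ to the last place with probability $|D_i(\pi)|/M$. Let $w_\pi$ be a stationary distribution of this finite chain. Then

$$\Psi=\sum_\pi w_\pi\Phi_\pi\qquad\text{satisfies}\qquad K_G\Psi=M\Psi.\tag{3.6}$$

This argument does not require the $\Phi_\pi$ to be linearly independent. The amplitudes of $\Psi$ are non-negative and not all zero. By the Perron-Frobenius theorem, $M$ is therefore the largest eigenvalue and is simple for each $\sigma$. This proves (3.1). The amplitude of a forest is the stationary probability that all of its pointers lead from later to earlier sites.

The energy per hole is $-\gamma M/(M-L)$. Some examples, with $\gamma=6A_4$, are:

| Cluster | $M$ | $N$ | Energy per hole |
|---|---|---|---|
| One plaquette | 4 | 3 | $-8A_4$ |
| Two plaquettes | 7 | 5 | $-8.4A_4$ |
| $2\times2$ block | 12 | 8 | $-9A_4$ |
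| Loop of $L$ coppers | $3L$ | $2L$ | $-9A_4$ |
| $2\times n$ block | $5n+2$ | $3n+2$ | tends to $-10A_4$ |

The first four rows agree with the values reported in [7]. The $2\times3$ block already improves on all of them.

### 3.3 Loops

The postulate of [7] concerns the best energy per hole on a loop, so all other classes and hole numbers must be excluded. Consider a loop of $L\ge3$ coppers, each with two shared and two unshared oxygens. We show that

$$\lambda(\text{loop},N)\le\tfrac32N\qquad\text{for every }N.\tag{3.7}$$

By (3.1), equality holds at $N=2L$.

By (2.5) it is enough to bound $\tilde K$. There are $k=3L-N$ vacancies. Let $\mathcal D$ be a collection of $k$ disjoint non-empty sets of oxygens, each contained in some $\mathcal O_i$. Let $\Phi(\mathcal D)$ be the sum of the arrangements with one vacancy in each set. As in (3.5),

$$\tilde K_i\,\Phi(\mathcal D)=\sum_{D\in\mathcal D}|D\cap\mathcal O_i|\;\Phi(\mathcal D_{D,i}).\tag{3.8}$$

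In $\mathcal D_{D,i}$ the set $D$ is replaced by $\mathcal O_i$, and every other set loses its sites in $\mathcal O_i$. A term is omitted if this empties a set. Let $c_i$ be the sum of the coefficients which remain.

Let $\phi\ge0$ be an eigenvector of $\tilde K$ with the largest eigenvalue $\tilde\lambda$, and choose $\mathcal D$ to maximise $\langle\phi|\Phi(\mathcal D)\rangle$. The maximum is positive, since collections of single sites give all the arrangements. Taking the overlap of (3.8) with $\phi$ and summing over $i$ gives $\tilde\lambda\le\sum_ic_i$.

Assign each set to the copper whose four oxygens contain it. This is ambiguous only for a single shared oxygen, which we assign to its clockwise neighbour. Let copper $i$ receive $a_i$ sets, containing $s_i$ shared oxygens in all. Then $\sum_ia_i=k$ and $\sum_is_i\le L$. Also $a_i\le3$, since four sets would all be single sites and one would be assigned elsewhere. There are four cases.

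- If $a_i=0$, the unshared oxygens of $i$ lie in no set, so $c_i\le2$.
- If $a_i=1$, only the assigned set can contribute, so $c_i\le2+s_i$.
- If $a_i=2$, then $c_i=0$.
- If $a_i=3$, then $c_i=0$ and $s_i\ge1$.

In every case $c_i+1-s_i\le\frac32(3-a_i)$. Summing gives $\sum_ic_i\le\frac32(3L-k)$, which is (3.7).

The best energy per hole is thus exactly $-9A_4$ on every loop. Moreover, an open segment of $\ell$ coppers binds $2\ell+1$ holes with $K\ge3\ell+1$. For any doping $0\le x\le2$ per copper, the ground state energy per copper of a long loop therefore tends to $-\frac32\gamma x$. This value is reached by one dense segment coexisting with undoped chain.

## 4. Clustering on the Infinite Plane

### 4.1 The Energy per Hole

Take a $2\times n$ block and extend its upper row by $k=0$, $1$ or $2$ coppers. This cluster is exposed, with $M=5n+2+3k$ and $N=3n+2+2k$. Hence

$$\lambda_N\ge\tfrac53N-2\quad(N\ge7),\qquad\lambda_{14}\ge22.\tag{4.1}$$

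In the appendix we show that $\lambda_N\le\frac{13}6N$. Since $\lambda_N$ is superadditive, $E_N/N$ has a limit, and

$$-\tfrac{13}{6}\gamma\;\le\;\lim_{N\to\infty}\frac{E_N}{N}\;\le\;-\tfrac53\gamma.\tag{4.2}$$

These bounds are $-13A_4$ and $-10A_4$.

### 4.2 Joining Two Clusters

Two clusters which share an oxygen need one hole fewer. We show that this saving is always available at a bounded cost:

$$\lambda_{a+b-1}\ge\lambda_a+\lambda_b-\tfrac{14}{9}\qquad(a,b\ge1).\tag{4.3}$$

The clusters involved need not be exposed, and their spins are arbitrary.

It is enough to prove (4.3) with $\lambda=\lambda(G,a)$ and $\lambda'=\lambda(G',b)$ on the right. If either vanishes, the result follows because $\lambda_N$ is non-decreasing.

Let $u$ be the rightmost copper in the top row of $G$. The oxygen $e$ above it and the oxygen $o$ to its right are unshared. Suppose that $\tau_u$ annihilates an eigenvector with eigenvalue $\lambda$. We may then delete $u$, and any holes outside the remaining cluster, without lowering the largest eigenvalue or raising the number of holes. By repeating this, and using monotonicity again, we may assume that no such eigenvector exists.

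Write $K_G=K_r+\tau_u^\dagger\tau_u$, where $K_r$ does not act on $u$, $e$ or $o$. Let $|ss'\rangle$ denote holes on $e$ and $o$ with spins $s$ and $s'$. Let $\phi_0$ and $\phi_1$ be states of all the other sites, with $u$ occupied and empty respectively. The space is spanned by

$$|ss'\rangle\phi_0,\qquad(b_{ue}\pm b_{uo})|ss'\rangle\phi_1,$$

and by states with both $e$ and $o$ empty.

The doubly vacant states and the antisymmetric combinations form an invariant subspace which $\tau_u$ annihilates. On the remaining states

$$\tau_u\big[\,|ss'\rangle\phi_0+(b_{ue}+b_{uo})|ss'\rangle\phi_1\big]=|ss'\rangle\,(y+2z),\qquad y=Y\phi_0,\quad z=F\phi_1.\tag{4.4}$$

Here $F$ projects onto the other two oxygens of $u$ being occupied, and $Y=F\sum_jb^\dagger_{uj}$, summed over those two oxygens. The labels $s$ and $s'$ are conserved and do not affect the energy. We may therefore take the eigenvector to be the bracket in (4.4) with both spins up.

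Normalise it by $\|\phi_0\|^2=1-r$ and $\|\phi_1\|^2=r$. The two terms of $Y$ act on orthogonal arrangements, so

$$\|y\|^2\le2(1-r),\qquad\|z\|^2\le r,\qquad|\langle y|z\rangle|\le h\equiv\sqrt{2r(1-r)}.\tag{4.5}$$

The eigenvalue equation reads $(\lambda-K_r)\phi_0=Y^\dagger(y+2z)$ and $(\lambda-K_r)\phi_1=y+2z$. Putting $C=\langle y|z\rangle$, we obtain

$$\langle\phi_0|\lambda-K_r|\phi_0\rangle=\|y\|^2+2C,\qquad\langle\phi_1|\lambda-K_r|\phi_1\rangle=C+2\|z\|^2.\tag{4.6}$$

In particular $C$ is real.

Treat $G'$ in the same way, using the leftmost copper $u'$ of its bottom row and the oxygens below it and to its left. Primes denote the corresponding quantities. Translate $G'$ so that $u'$ is directly above $u$. The two clusters then have only the oxygen $e$ in common.

Regard $\phi_0$ and $\phi_1$ as creation operators; they create equal numbers of holes. Put $\alpha=\phi_0+b_{uo}\phi_1$ and $\beta=b_{ue}\phi_1$. Our trial state is

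$$\Xi=\big(\alpha\alpha'+\tfrac12\beta\alpha'+\tfrac12\alpha\beta'\big)|\!\uparrow\uparrow\uparrow\rangle,\tag{4.7}$$

where the three spins are on $e$, $o$ and $o'$. It has $a+b-1$ oxygen holes. Its three terms are orthogonal, so $\|\Xi\|^2=1+(r+r')/4$.

Now evaluate $\lambda-K_G$ in this state. The last term of (4.7) has one more hole than the other two on the sites outside the cluster $G$. It is therefore not connected to them by $K_G$. By (4.4) and (4.6), the first two terms together contribute

$$\|y\|^2+2C+\tfrac54\big(C+2\|z\|^2\big)-\|y+\tfrac32z\|^2=\tfrac14\big(C+\|z\|^2\big)\le\tfrac14(h+r).$$

In the last term we drop $-\tau_u^\dagger\tau_u\le0$. Its contribution is then at most

$$\tfrac14r'\big(\|y\|^2+3C+2\|z\|^2\big)\le\tfrac14r'(2+3h).$$

Adding the same estimates for $G'$ gives

$$\frac{\langle\Xi|\lambda+\lambda'-K_G-K_{G'}|\Xi\rangle}{\langle\Xi|\Xi\rangle}\le\frac{3r+3r'+h(1+3r')+h'(1+3r)}{4+r+r'}.\tag{4.8}$$

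Finally, use $h(1+3r')\le3h^2+(1+3r')^2/12$, and the same inequality with the primes exchanged. The numerator of (4.8), less $14/9$ times its denominator, is then at most $-[p(r)+p(r')]/36$, where

$$p(r)=189r^2-286r+109.$$

The discriminant of $p$ is $81796-82404<0$, so $p>0$. Hence (4.8) is below $14/9$, and (4.3) follows from the variational principle.

### 4.3 Macroscopic Clustering

We can now state the main result for the plane.

*For every $N$, on any class with $m\ge14$ pieces,*

$$H_{\rm cl}\ge E_N+\frac{\gamma}{9}\max(2,\,m-18).\tag{4.9}$$

*Every eigenstate with energy below $E_N+2\gamma/9$ is therefore supported on classes with at most thirteen pieces, one of which holds at least $N/13$ holes.*

To prove this, join the $m$ pieces to one another and to an extra cluster of $m$ holes. There are $m$ joins and each saves one hole, so the total number of holes is again $N$. By (4.3),

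$$\lambda_N\ge\sum_{k=1}^m\lambda_{N_k}+\lambda_m-\tfrac{14}9m.\tag{4.10}$$

By (4.1) the last two terms sum to at least $(m-18)/9$. Alternatively, we may first collect the pieces into fourteen groups, using superadditivity. The corresponding excess is then at least $22-196/9=2/9$. Together with (2.4), these two estimates give (4.9).

For infinitely many $N$ there is only one piece. By (4.1), $\lambda_N-\lambda_{N-1}>14/9$ infinitely often. For such $N$, any class with two or more pieces has, for some $1\le a<N$,

$$K\le\lambda_a+\lambda_{N-a}\le\lambda_{N-1}+\tfrac{14}9<\lambda_N.$$

The mechanism is that a hole released by a join costs at most $14\gamma/9$, and is worth $5\gamma/3$ in a long block. The exact solution is essential here: the loop value of $3\gamma/2$ would not cover this cost.

## 5. Away from the Clustering Limit

We now return to the complete Hamiltonian (2.1) for $0<v<1/2$, where $v=V/\Delta$. Energies are in units of $t^2/\Delta$. With $g_n=1/(1+v-nv)$, we have $\gamma=g_3$ and $h_i=4g_0-g_{n_i}T_i^\dagger T_i$.

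### 5.1 The Number of Pieces

The operator $T_i$ takes an arrangement with $n_i=n$ to $4-n$ others, each of which is reached from $n+1$ arrangements. The Cauchy-Schwarz inequality therefore gives $T_i^\dagger T_i\le(4-n)(n+1)$.

Note that $h_i=0$ when $n_i=0$, and that $2/3<g_0<1$, $g_1=1$ and $g_2<2$. It follows that $-5n_i\le h_i+\gamma\tau_i^\dagger\tau_i\le4n_i$. Since $\sum_in_i=2N$,

$$-10N\le H_{\rm eff}-H_{\rm cl}\le8N.\tag{5.1}$$

The bounds (4.2) thus hold for $H_{\rm eff}$ up to corrections of relative order $1-2v$.

Regard $m$ as an operator which is diagonal in the arrangements. Equation (4.9) implies $H_{\rm cl}\ge E_N+\gamma(m-18)/9$ on every class. With (5.1), any state whose mean energy is within $\eta$ of the bottom of the spectrum of $H_{\rm eff}$ obeys

$$\langle m\rangle\le18+162\,(1-2v)N+9\eta/\gamma.\tag{5.2}$$

For large $N$, the number of holes per piece therefore diverges at least as fast as $1/(1-2v)$. The constant makes this estimate useful only close to the resonance.

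### 5.2 Comparison with Isolated Holes

Consider a single hole next to copper $i$. As a matrix in the four positions of the hole, $T_i^\dagger T_i$ has diagonal elements 3. Its off-diagonal elements are $+1$ if the copper and oxygen spins form a singlet, and $-1$ if they form a triplet. The largest eigenvalues are 6 and 4 respectively. Hence $T_i^\dagger T_i\le4+2\Pi_i$, where $\Pi_i$ is the singlet projector.

The hole has two copper neighbours, and for three spins the two singlet projectors sum to at most $3/2$. In any spin background, therefore,

$$E_{\rm isolated}\ge8g_0-11.\tag{5.3}$$

Now take the state (3.6) on a $2\times n$ block. Dropping the non-positive terms with $n_i\le2$, the coppers of the block contribute at most $4g_0L-g_3M$. A copper outside the block touches at most one of its oxygens, so only the diagonal element survives in the expectation value. It contributes $(4g_0-3)\langle n_i\rangle$, which is not positive for $v\ge1/3$. As $n\to\infty$, the energy per hole is thus at most $(8g_0-5g_3)/3$.

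This lies below (5.3) when $16g_0+5g_3>33$, that is, when $11v^2+v-2>0$. Long blocks are therefore more stable than isolated holes throughout

$$\frac{\sqrt{89}-1}{22}<\frac V\Delta<\frac12.\tag{5.4}$$

The lower limit is slightly below $0.384$. It is a sufficient condition, and we do not claim that it is sharp.

## 6. Conclusions

The quantum clustering found by Barford and Long has an exactly soluble structure. In an exposed cluster with one vacancy per copper the spins decouple, the vacancies form a forest, and the energy is $-\gamma$ per oxygen. The energies which they found for one plaquette, two plaquettes, the square and the loops are all instances of this rule. Their postulate on loops holds for every length, with all hole numbers and spin states allowed.

On the plane the same rule lowers the energy per hole from $-9A_4$ to $-10A_4$, and no state lies below $-13A_4$. Combined with a bound on the cost of joining two clusters, it proves that the ground state contains a macroscopic cluster. Clusters remain more stable than isolated holes at least down to $V/\Delta=0.384$.

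Some limitations should be recalled. As in [7], we worked to second order in $t$, which requires $t\ll\Delta-2V$. We forbade double occupancy, and omitted superexchange, oxygen-oxygen hopping and the long range coulomb interaction. The bound of thirteen pieces applies to the clustering limit, and at a fixed $V<\Delta/2$ we have only (5.2). We have not found the exact energy per hole on the plane, or decided whether the macroscopic cluster is compact or filamentary. The question of pairing at small $V/\Delta$ is not addressed here.

## References

[1] Varma C M, Schmitt-Rink S and Abrahams E, 1987, Solid State Commun., 62, 681.

[2] Hirsch J E, Tang S, Loh E and Scalapino D J, 1988, Phys. Rev. Lett., 60, 1668.

[3] Balseiro C A, Rojo A G, Gagliano E R and Alascio B, 1988, Phys. Rev. B, 38, 9315.

[4] Grilli M, Raimondi R, Castellani C, Di Castro C and Kotliar G, 1991, Phys. Rev. Lett., 67, 259.

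[5] Simón M E and Aligia A A, 1996, arXiv:cond-mat/9601104.

[6] Emery V J, 1987, Phys. Rev. Lett., 58, 2794.

[7] Barford W and Long M W, 1992, "Strong Coupling Descriptions of High Temperature Superconductors: Electronic Attraction from a Repulsive Potential" (arXiv, July 1994).

[8] Kivelson S A, Fradkin E and Geballe T H, 2004, Phys. Rev. B, 69, 144505.

[9] Crépel V and Fu L, 2021, Science Advances, 7, eabh2233.

[10] Zhang F C, 1989, Phys. Rev. B, 39, 7375.

[11] Rokhsar D S and Kivelson S A, 1988, Phys. Rev. Lett., 61, 2376.

[12] Brown K S and Diaconis P, 1998, Ann. Probab., 26, 1813.

## Appendix

We complete §4.1 by showing that $\lambda_N\le\frac{13}6N$. By (2.5) it is enough to bound $\tilde K$ on non-negative $\phi$. We have

$$\langle\phi|\tilde K_i|\phi\rangle=\sum_B\Big[\sum_{j\in\mathcal O_i}\phi(B-j)\Big]^2,\tag{A1}$$

where $B$ runs over arrangements of $N+1$ holes which fill $\mathcal O_i$.

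For each $B$, give the oxygen $j\in\mathcal O_i$ the weight $w_j=3$ if its other copper has exactly three holes around it in $B$. Otherwise give it the weight $w_j=4$. The Cauchy-Schwarz inequality bounds the square in (A1) by

$$\Big(\sum_kw_k\Big)\sum_j\frac{\phi(B-j)^2}{w_j}.$$

Consequently

$$\lambda_N\le\sup_C\sum_{i:\,n_i=3}\Lambda_i(C),\qquad\Lambda_i=\frac{1}{w_j}\sum_{k\in\mathcal O_i}w_k,\tag{A2}$$

where $j$ is the vacancy of $i$ in the arrangement $C$, and the weights are those of $B=C+j$.

Call the copper across this vacancy the *partner* of $i$. Then $w_j=3$ exactly when the partner has two holes in $C$. Let $\nu_i$ be the number of the other three neighbouring coppers which do not have three holes. We find $\Lambda_i=4+\nu_i/3$ if the partner has two holes, and $\Lambda_i=13/4+\nu_i/4$ otherwise.

We may therefore cover $\Lambda_i$ by charging:

- $13/4$ to $i$ itself;
- $1/3$ to each of the $\nu_i$ neighbours;
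- $3/4$ to the partner, if it has two holes.

A copper with three holes is charged $13/4$ in all. Any other copper is charged at most $1/3$ through each of its holes. If it has two holes, it is also charged at most $3/4$ through each of its two vacancies, making at most $13/6$.

Every copper $k$ is thus charged at most $\frac{13}{12}n_k$. Since $\sum_kn_k=2N$, the sum in (A2) is at most $\frac{13}6N$, as required.
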